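\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\ol}{\overline}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\begin{document}

\title{Recognizing products of matrices and polytopes in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aprile, Conforti, Faenza, Fiorini, Huynh and Macchia showed how to decide in $O(m^3(m+n))$ time whether an $m\times n$ matrix is a $1$-product, the matrix counterpart of a Cartesian product of polytopes. We compute the complete factorization deterministically in optimal time: $O(mn+n\log n)$ for real entries, and $O(mn)$ for polynomially bounded integer entries. For the latter entries we also recognize $2$-products in $O(mn)$ time, and $k$-products in $O(m^{k-1}n)$ time for all $k\geq 2$. Under the Strong Exponential Time Hypothesis, linear time is impossible for every $k\geq3$. Finally, deciding whether a matrix is a $k$-product for some $k$ is NP-complete, even for slack matrices of polytopes.
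\end{abstract}

\maketitle

\section{Introduction}

A product decomposition is most useful as a preprocessing step when finding it costs no more than reading the input. For Cartesian products of connected graphs, this was achieved by Imrich and Peterin~\cite{IP}. Here we achieve it for matrices and polytopes.

The \emph{$1$-product} $S_1\otimes S_2$ of two matrices has one column for each pair of a column of $S_1$ and a column of $S_2$, obtained by stacking the first on the second. We say that $S$ \emph{is a $1$-product} if, up to permuting rows and columns, it equals $S_1\otimes S_2$ for non-empty $S_1,S_2$. Otherwise $S$ is \emph{irreducible}. The main theorem of Aprile et al.~\cite{A1} is that $1$-products can be recognized in polynomial time. Their algorithm minimizes a submodular function and takes $O(m^3(m+n))$ time on an $m\times n$ matrix.

All our algorithms are deterministic. They run on a RAM with words of $\Theta(\log(m+n))$ bits, on which matrix entries can be copied and compared at unit cost. By \emph{small integers} we mean integers of absolute value $(m+n)^{O(1)}$. In our first result, each column is given by the list of its non-zero entries in row order.

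\begin{thm}\label{thm:one}
Given $S\in\R^{m\times n}$ with $N$ non-zero entries, one can compute in $O(m+N+n\log n)$ time irreducible matrices $S_1,\dots,S_t$ such that $S=S_1\otimes\dots\otimes S_t$ up to permuting rows and columns. If the entries are small integers, the time is $O(m+n+N)$.
\end{thm}

The closest earlier result comes from database theory. When the columns are pairwise distinct, Olteanu, Koch and Antova~\cite{OKA} find the factorization in $O(mn\log n)$ time. The problem also reduces to factoring a multilinear polynomial, for which polynomial algorithms are known~\cite{SV,EP}. Theorem~\ref{thm:one} allows repeated columns, exploits sparsity, and is optimal by Theorem~\ref{thm:lower} below.

The $2$-product of~\cite{A1} was generalized in~\cite{A2} as follows. A set of $k-1$ rows of $S$ is \emph{special} if the columns, restricted to these rows, take exactly the values $\mathbf 0,e_1,\dots,e_{k-1}$. These values split the rest of $S$ into submatrices $S[0],\dots,S[k-1]$. For $k\geq2$, we call $S$ a \emph{$k$-product} if there are matrices $S_1,S_2$, each with fewer rows and fewer columns than $S$, and special sets of $k-1$ rows in all three matrices, such that after permuting the rows and columns of $S$,
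\[
S[j]=S_1[j]\otimes S_2[j]\qquad (j=0,\dots,k-1).
\]
For constant $k$, the algorithm of~\cite{A2} recognizes $k$-products in $O(m^{k+3}(m+n))$ time.

\begin{thm}\label{thm:k}
Given $k\geq2$ and an $m\times n$ matrix $S$ of small integers, one can decide in $O(m^{k-1}n)$ time whether $S$ is a $k$-product, and if so output the factors and special rows. In particular, $2$-products are recognized in $O(mn)$ time. For real entries, $O(mn\log n)$ additional time suffices.
\end{thm}

Trying every special set with Theorem~\ref{thm:one} would give $O(m^kn)$. Most of our work goes into saving the last factor $m$. We do this by describing the $2$-product decompositions for all choices of the special row in one forest, much as the block-cut tree describes all cut vertices of a graph. Linear time is not to be expected for any larger $k$.

\begin{thm}\label{thm:lower}
\leavevmode
\begin{enumerate}[(i)]
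\item Let $m\geq2$ and let $n\geq4$ be even. In the worst case, recognizing $1$-products requires reading all $mn$ entries, even if they are small integers. For real entries it also requires algebraic computation trees of depth $\Omega(n\log n)$.
\item Under the Strong Exponential Time Hypothesis, for fixed $k\geq3$ and $\varepsilon>0$, $k$-products cannot be recognized in $m^{2-\varepsilon}n^{O(1)}$ time, even with entries in $\{0,1,2,3\}$.
\end{enumerate}
\end{thm}

These operations have a geometric meaning. A \emph{non-redundant slack matrix} of a polytope has one row per facet and one column per vertex, and records the slack of each vertex in each facet inequality. For such matrices, $1$-products correspond to Cartesian products~\cite{A1} and $k$-products to simplicial glued products~\cite{A2}. So Theorem~\ref{thm:one} also factors polytopes (Corollary~\ref{cor:poly}). Our last result shows that the assumption in~\cite{A2} that $k$ is constant cannot be removed unless $\mathrm P=\mathrm{NP}$, even for polytopes.

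\begin{thm}\label{thm:np}
It is NP-complete to decide whether a rational matrix is a $k$-product for some $k$, and likewise for a value of $k$ given in the input. Both problems remain NP-hard for non-redundant slack matrices of polytopes.
\end{thm}

We leave open whether the logarithm in Theorem~\ref{thm:k} is needed for real entries, what the best exponent is for $k\geq4$, and whether Theorem~\ref{thm:np} holds for $0/1$ slack matrices.

\medskip
\noindent\textbf{Paper Outline.}
Section~\ref{sec:prop} describes how decompositions change when columns are added. Section~\ref{sec:alg} turns this into algorithms and proves Theorems~\ref{thm:one}--\ref{thm:lower}. Section~\ref{sec:poly} treats polytopes and proves Theorem~\ref{thm:np}.

\section{Properties of 1-products and 2-products}\label{sec:prop}

Following~\cite{A1}, we use the language of independence. Let $I$ be a non-empty set of columns of $S$. Statements \emph{on $I$} refer to a random column $C$ of $I$, drawn with probability proportional to its multiplicity $\mu(C)$ in $S$. We write $|I|$ for the number of distinct columns in $I$. For $Y\subseteq[m]$, let $\ol Y=[m]\setminus Y$ and let $C_Y$ be the restriction of $C$ to $Y$. A \emph{$Y$-fibre} of $I$ is a maximal set of columns of $I$ that agree on $Y$.

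Fix $Z\subseteq[m]$. A set $Y\subseteq\ol Z$ is \emph{$Z$-separated} on $I$ if $C_Y$ and $C_{\ol Y}$ are independent on every $Z$-fibre of $I$. Equivalently, the law of $C_Y$ on a $\ol Y$-fibre depends only on the value of $C_Z$ there. The minimal non-empty $Z$-separated sets are the \emph{$Z$-blocks} of $I$. We omit $Z$ when it is empty and write $z$ for $\{z\}$. If $I$ is not mentioned, it is the set of all columns. The next lemma is essentially in~\cite{A1}.

\begin{lem}\label{lem:blocks}
\leavevmode
\begin{enumerate}[(i)]
\item The $Z$-blocks of $I$ partition $\ol Z$, and their unions are the $Z$-separated sets. On each $Z$-fibre, the restrictions of $C$ to the $Z$-blocks are mutually independent.
\item This partition is the finest common coarsening of the partitions of $\ol Z$ into blocks of the individual $Z$-fibres.
\item Let $Y_1,\dots,Y_t$ partition $[m]$. A factorization $S=S_1\otimes\dots\otimes S_t$ with these row sets exists if and only if all $Y_h$ are separated. In that case, let $\nu_h$ be the vector of coprime non-negative integers proportional to the law of $C_{Y_h}$, and let $g$ be the gcd of the multiplicities in $S$. The factorizations are obtained by giving $S_h$ the multiplicities $g_h\nu_h$, for positive integers with $g_1\cdots g_t=g$.
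\end{enumerate}
\end{lem}

\begin{proof}
Let $Y,Y'$ be $Z$-separated. On each $Z$-fibre, $C_{Y\cap Y'}$ is independent of $C_{Y\setminus Y'}$, and this pair is independent of $C_{\ol Y}$. So $Y\cap Y'$ is $Z$-separated, as is $\ol Z\setminus Y$. This gives (i). Part (ii) holds because a set is $Z$-separated exactly when it is separated on each $Z$-fibre.

In any factorization, the row sets are separated and the multiplicities in $S_h$ form an integer multiple of $\nu_h$. Conversely, if the $Y_h$ are separated, then $\mu(c)$ is proportional to $\prod_h\nu_h(c_{Y_h})$. No prime divides all these products, so the constant of proportionality is $g$.
\end{proof}

\begin{lem}\label{lem:crit}
Let $Z$ be a special set of $k-1\geq1$ rows. Let $u$ be the number of $Z$-blocks $Y$ with $C_Y$ non-constant on some $Z$-fibre. Let $\rho$ be the number of prime factors, with repetition, of $g_0\cdots g_{k-1}$, where $g_j$ is the gcd of the multiplicities in $S[j]$. Then $S$ is a $k$-product with special set $Z$ if and only if there are at least two $Z$-blocks and $u+\rho\geq2$.
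\end{lem}

\begin{proof}
By Lemma~\ref{lem:blocks}, choosing $S_1,S_2$ amounts to distributing the $Z$-blocks and the $\rho$ primes between them. Now $S_1$ has fewer rows than $S$ exactly when $S_2$ receives a block. It has fewer columns exactly when some $S_2[j]$ has at least two columns, that is, when $S_2$ receives a non-constant block or a prime. The same holds with the factors exchanged.
\end{proof}

The definition of $2$-product in~\cite{A1} does not ask for fewer columns. For that version, simply omit the test $u+\rho\geq2$.

\subsection{1-products}

We will build $S$ by adding columns in batches. A \emph{step} consists of non-empty column sets $I,G$ and a row $p$ that is zero throughout $I$ and non-zero throughout $G$. We put $I^+=I\cup G$.

Suppose that every value of $C_Z$ on $G$ also occurs on $I$; in particular $p\notin Z$. A set $Y$ that is $Z$-separated on $I$ \emph{survives} if, on every $\ol Y$-fibre of $G$, the law of $C_Y$ equals its law on the $Z$-fibre of $I$ with the same value of $C_Z$.

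\begin{lem}\label{lem:step}
The $Z$-blocks of $I^+$ are the surviving $Z$-blocks of $I$ and one further block, which contains $p$.
\end{lem}

\begin{proof}
No surviving set contains $p$. If $p\notin Y$, then each $\ol Y$-fibre of $I^+$ lies in $I$ or in $G$. Hence $Y$ is $Z$-separated on $I^+$ if and only if it is $Z$-separated on $I$ and survives. Suppose this holds, and let $Y'\subseteq Y$ be a $Z$-block of $I$. On each $\ol Y$-fibre of $G$, the vector $C_{Y'}$ is independent of $C_{Y\setminus Y'}$ and has the same law as on the corresponding $Z$-fibre of $I$. So $Y'$ survives too. Therefore the $Z$-blocks of $I^+$ avoiding $p$ are exactly the surviving $Z$-blocks of $I$.
\end{proof}

For $1$-products we need only $Z=\varnothing$. This case mirrors a fact used in~\cite{EP}: the factors of a multilinear polynomial $F_0+xF_1$ that avoid $x$ are the common factors of $F_0$ and $F_1$.

\subsection{2-products}

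Assume now that $I$ contains the zero column. A row is \emph{active} if it is not identically zero on $I$. Inactive rows are singleton blocks, and we call the other blocks active. Suppose that some of the $0/1$ rows have been declared \emph{binary}. A \emph{class} of $I$ is either a maximal set of active binary rows that coincide on $I$, or a single active non-binary row.

Consider a forest whose nodes are the classes and some auxiliary nodes called \emph{bags}, in which each edge joins a class to a bag. An edge $e=\zeta\beta$ whose class $\zeta$ is binary is an \emph{arc} from $\zeta$ into $\beta$. Its \emph{branch} is the component containing $\beta$ after $\zeta$ is deleted, and $Y_e$ is the set of rows in the branch. The forest is a \emph{diagram} of $I$ if:
\begin{enumerate}[label=(D\arabic*)]
\item bags have degree at least $2$, and non-binary classes have degree at most $1$;
\item the rows of each tree form a block of $I$;
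\item for each arc $e=\zeta\beta$ and each $z\in\zeta$, the set $Y_e$ is a $z$-block of $I$.
\end{enumerate}
A diagram has at most $m$ bags and $O(m)$ edges. It displays all $z$-blocks for every active binary row $z\in\zeta$. They are the sets $Y_e$ for the arcs from $\zeta$, the singletons in $\zeta\setminus\{z\}$, and the blocks not containing $z$.

An arc is \emph{below} $e=\zeta\beta$ if its class and its branch lie in the branch of $e$. It is a \emph{child} of $e$ if moreover its class is adjacent to $\beta$. Let $R_e$ be the union of the classes adjacent to $\beta$ other than $\zeta$. Then $Y_e$ is the disjoint union of $R_e$ and the sets $Y_f$ over the children $f$ of $e$.

Let $\pi_{e,b}$ be the law of $C_{R_e}$ on the columns of $I$ where $\zeta$ has value $b$. Given $C_{R_e}$ and $C_{\ol{Y_e}}$, the vectors $C_{Y_f}$ of the children are independent, with laws depending only on $C_{R_e}$. Hence
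\begin{equation}\label{eq:diff}
\pi_{e,0}\neq\pi_{e,1},
\end{equation}
since otherwise $Y_e$ would be separated, contrary to (D2).

Now take a step from $I$ to $I^+=I\cup G$. A class \emph{splits} if two of its rows differ on $G$. A tree \emph{survives} if its block does. An arc $e=\zeta\beta$ \emph{survives at} $z\in\zeta$ if the $z$-block $Y_e$ survives. It \emph{passes at} $z$ if, on every $\ol{Y_e}$-fibre of $G$, the law of $C_{R_e}$ is $\pi_{e,b}$, where $b$ is the value of $z$ on that fibre. An arc survives, or passes, if it does so at some row.

\begin{lem}\label{lem:arcs}
\leavevmode
\begin{enumerate}[(i)]
\item If an arc survives, no class in its branch splits and all arcs below it survive. If a tree survives, none of its classes splits and all its arcs survive.
\item An arc survives at $z$ if and only if it passes at $z$ and all its children survive. The rows at which it survives, if any, form one class of $I^+$.
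\item If two arcs survive and the branch of each contains the class of the other, then their tree survives.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $e$ survive. On each $\ol{Y_e}$-fibre of $G$, the vector $C_{Y_e}$ has the same law as on some $\ol{Y_e}$-fibre of $I$. So equalities between rows of $Y_e$ carry over to $G$. For $f$ below $e$, so does the conditional law of $C_{Y_f}$ given the other rows. The argument for trees is the same.

(ii) Necessity follows from (i) and taking marginals. Conversely, fix a $\ol{Y_e}$-fibre of $G$ and condition on $C_{R_e}$. For each child $f$, the vector $C_{Y_f}$ is then independent of all other rows jointly, and has the same conditional law as on $I$. So the law of $C_{Y_e}$ arises from $\pi_{e,b}$ exactly as it does on $I$. The last assertion follows from~\eqref{eq:diff}.

(iii) Let the arcs start at $\zeta\ni z$ and $\zeta'\ni z'$, and let $K$ be the block of their tree. Let $\pi$ be the law of $C_K$ on $I$, and $\lambda$ its law on some $\ol K$-fibre of $G$. Every other arc from $\zeta$ is below the given arc from $\zeta'$. So by (i), all arcs from $\zeta$ survive and $\zeta$ does not split. Thus $\lambda$ and $\pi$ have the same conditional laws given $C_z$, which means $\lambda(a)=h(a_z)\pi(a)$ for some function $h$. Symmetrically, $\lambda(a)=h'(a_{z'})\pi(a)$.

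On $I$, the pair $(C_z,C_{z'})$ takes the value $(0,0)$. As $\zeta\neq\zeta'$, we may assume by symmetry that it also takes the value $(0,1)$. Then $h'(0)=h(0)=h'(1)$, so $\lambda=\pi$.
\end{proof}

Call the step \emph{minimal} if no row has a non-empty support in $I^+$ smaller than $G$. A row is \emph{new} if it is active on $I^+$ but not on $I$. In a minimal step every new row has support exactly $G$. So the new binary rows, if there are any, form a single class $\zeta^*$ of $I^+$. By Lemma~\ref{lem:step}, the block $K^+$ of $I^+$ containing $p$ consists of the new rows and the rows of the non-surviving trees. We update the diagram as follows.
\begin{enumerate}[label=(U\arabic*)]
\item Keep the surviving trees.
\item In the other trees, take the surviving arcs that are below no surviving arc. Keep their branches, and attach each to the class of $I^+$ at which its arc survives. Delete all other bags of these trees. The classes of $I^+$ in $K^+$ outside the kept branches are the \emph{core classes}.
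\item If $\zeta^*$ does not exist, join all core classes to one new bag, unless there is only one core class. Otherwise pick $z^*\in\zeta^*$. For each $z^*$-block $X\subseteq K^+\setminus\zeta^*$ of $I^+$, join $\zeta^*$ and the core classes inside $X$ to a new bag.
\end{enumerate}

\begin{lem}\label{lem:update}
For a minimal step, this update produces a diagram of $I^+$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:arcs}(iii), the branches kept in (U2) are disjoint, and none contains the class of another chosen arc. By Lemma~\ref{lem:arcs}(i), their classes are classes of $I^+$. So after (U2), each tree inside $K^+$ has exactly one core class. If $\zeta^*$ exists, then $I$ is a $z^*$-fibre of $I^+$, so by Lemma~\ref{lem:blocks}(ii) each of these trees other than $\zeta^*$ lies in one $z^*$-block. In both cases (U3) yields a single tree on $K^+$. Hence (D1) and (D2) hold, and (D3) holds for the arcs from $\zeta^*$.

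Let $z$ be a binary row with class $\zeta$ on $I$ and class $\zeta^+$ on $I^+$. If its tree survives, (D3) follows from Lemmas~\ref{lem:step} and~\ref{lem:arcs}(i). Suppose it does not. A singleton in $\zeta\setminus\{z\}$ survives as a $z$-block exactly when it lies in $\zeta^+$. A block of $I$ avoiding $z$ survives as a $z$-block exactly when it survives as a block, that is, when it avoids $K^+$. By Lemma~\ref{lem:step}, the $z$-blocks of $I^+$ in $K^+\setminus\zeta^+$ are therefore the sets $Y_e$ with $e$ surviving at $z$, and one more.

It thus suffices to show that the arcs from $\zeta^+$ are those surviving at $z$, with unchanged branches, and exactly one more. If $\zeta^+$ is a core class, all arcs surviving at $z$ were chosen in (U2). The extra arc leads to a new bag, which exists because $p$ lies in another core class. If $\zeta^+$ lies in a kept branch, its arcs leading away from the core survive by Lemma~\ref{lem:arcs}(i). The one leading towards the core does not, by Lemma~\ref{lem:arcs}(iii).
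\end{proof}

\section{Algorithms}\label{sec:alg}

Our aim is to pay for each step with the new columns $G$, without rereading $I$. To \emph{name} a list of $q$ objects is to assign them integers in $[q]$ that are equal exactly when the objects are. We use the following standard facts (see~\cite{PT,BS}).

\begin{lem}\label{lem:name}
One can name $q$ strings of total length $L$ in $O(L+q+q\log q)$ time by comparisons. If the symbols are indices into a reusable blank array, then $O(L+q)$ time suffices. Given $q$ strings of length $d$ over such symbols, the $d$ lists obtained by omitting one position can all be named in $O(qd)$ time.
\end{lem}

\begin{proof}
Maintain groups of strings with a known common prefix, and refine each group by the next symbol. With an array, distribute the strings into buckets and then clean the cells used. With comparisons, find the median next symbol in linear time and split the group into three parts. Each string then advances by one symbol or lands in a group of at most half the size. For the last claim, name the prefixes and the suffixes of each length by repeatedly naming pairs, and then name the pairs (prefix, suffix).
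\end{proof}

We begin by \emph{normalizing} $S$. If the entries are small integers, radix sort lets us relabel them injectively, fixing $0$ and $1$, so that one array of size $O(m+n+N)$ serves for all naming. Next choose a column $c^0$ with the fewest non-zero entries, and exchange the values $0$ and $c^0_i$ in each row $i$. This changes no fibre, keeps $0/1$ rows $0/1$, creates a zero column, and leaves at most $2N$ non-zero entries. Finally, name the columns to find the distinct ones and their multiplicities. All this fits within the bounds of Theorem~\ref{thm:one}.

\subsection{Recognizing 1-products via column insertion}\label{sec:one}

A \emph{chain} is a sequence of steps leading from $\{\mathbf 0\}$ to the set of all columns. Let $\|G\|$ be the number of non-zero entries in the distinct columns of $G$, and $\|G\|_Y$ the number of those in the rows $Y$. Let $c^Y$ be the column $c$ with its entries outside $Y$ set to zero.

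For $Y$ separated on $I$, let $T_Y$ be the set of columns of $I$ that vanish outside $Y$. As $\mathbf 0\in I$, independence gives $T_Y=\{c^Y:c\in I\}$, and $\mu$ restricted to $T_Y$ is proportional to the law of $C_Y$. The product of the numbers $|T_Y|$ over all blocks is $|I|\leq n$.

\begin{prop}\label{prop:chain}
Along any given chain, the blocks $Y$ and the sets $T_Y$ with their multiplicities can be maintained within the time bounds of Theorem~\ref{thm:one}.
\end{prop}

\begin{proof}
We store the block of each active row. An active block $Y$ survives a step if and only if:
\begin{enumerate}[(a)]
\item $c^Y\in T_Y$ for all $c\in G$;
\item each $\ol Y$-fibre of $G$ has $|T_Y|$ columns, and $\mu(c)/\mu(c^Y)$ is constant on it.
\end{enumerate}

First scan $G$, and discard each active block $Y$ that violates the necessary conditions
\[
|T_Y|\text{ divides }|G|,\qquad \|G\|_Y=\frac{|G|}{|T_Y|}\,\|T_Y\|.
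\]
A block is discarded only once and each step creates one block, so the discarded blocks cost $O(m)$ overall. Since $\|T_Y\|\geq|T_Y|-1\geq|T_Y|/2$, each remaining block has $\|G\|_Y\geq|G|/2$. Hence the number $s$ of remaining blocks satisfies
\begin{equation}\label{eq:s}
s|G|\leq2\|G\|.
\end{equation}

To test (a), cut $G$ into groups of $|T_Y|$ columns, and name the strings $c^Y$ of each group together with $T_Y$. This takes $O(\|G\|_Y+|G|\log|T_Y|)$ time and locates each $c^Y$ in $T_Y$ if it is there. Discard the blocks violating (a).

Next name the restrictions of the columns of $G$ to the rows outside all remaining blocks. Each column is now encoded by at most $s+1$ integers. By Lemma~\ref{lem:name} and~\eqref{eq:s}, we obtain the $\ol Y$-fibres for all remaining $Y$, and test (b), in $O(\|G\|)$ time. As $\sum_Y\log|T_Y|\leq\log n$, the tests cost $O(\|G\|+|G|\log n)$ in total, or $O(\|G\|)$ for small integers. The sets $G$ of different steps are disjoint, so these costs sum to the claimed bounds.

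It remains to form the new block of Lemma~\ref{lem:step}. Merge the non-surviving active blocks two at a time, using
\[
T_{Y\cup Y'}=\{a+b:a\in T_Y,\ b\in T_{Y'}\},\qquad\mu(a+b)=\mu(a)\mu(b)/\mu(\mathbf 0).
\]
A merge, including the relabelling of its rows, takes $O(\|T_{Y\cup Y'}\|)$ time. Since $\|T_{Y\cup Y'}\|\geq2(\|T_Y\|+\|T_{Y'}\|)$, this is proportional to the resulting increase of $\sum_Y\|T_Y\|$. That sum never decreases and is at most $2N$, so all merges cost $O(N)$. Finally, add the new rows to the merged block, and append to its list the columns of $G$ that vanish on all surviving blocks. If there was nothing to merge, start from the list $\{\mathbf 0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $G_i$ be the set of columns whose last non-zero entry is in row $i$. Adding the non-empty sets $G_i$ in increasing order is a chain, with $p=i$. Proposition~\ref{prop:chain} gives the blocks of $S$ and their laws. Lemma~\ref{lem:blocks}(iii), with $g_1=g$, then gives irreducible factors.

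Euclid's algorithm takes $O(|T_Y|+\log n)$ time for each of the at most $\log_2n$ active blocks, and $O(n)$ time for $g$. The factors have at most $m+n$ columns and $2N$ non-zero entries in total, and $c^0$ has at most $N/n$ non-zero entries. So writing them out and undoing the normalization takes $O(m+n+N)$ time.
\end{proof}

\subsection{Extension to 2-products and $k$-products}

\begin{prop}\label{prop:diagram}
For a normalized $m\times n$ matrix of small integers with any choice of binary rows, a diagram can be computed in $O(mn)$ time.
\end{prop}

\begin{proof}
Repeatedly choose a row with the smallest non-empty support among the remaining columns, and remove that support. In reverse order, this is a chain of at most $\min(m,n)$ minimal steps. Keeping a counter for each row, we find it in $O(mn)$ time. We apply Lemma~\ref{lem:update} along this chain, and use Proposition~\ref{prop:chain} to learn which trees survive. We may spend $O(m|G|+n)$ time on each step.

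\smallskip
\emph{Stored data.}
The \emph{cells} of a bag $\beta$ are the fibres of $I$ with respect to the union of its adjacent classes. We store the cell of each column, and a representative and the total multiplicity of each cell. For each binary row we store its number of ones in $I$. We treat a class as a single row, whose entry is the common entry of its members, or a new symbol $*$ if they disagree. Computing these entries on $G$ takes $O(m|G|)$ time.

The numbers $\kappa_\beta$ of cells satisfy
\begin{equation}\label{eq:cells}
\sum_\beta\kappa_\beta\leq n+2m.
\end{equation}
To see this, go through the bags of each tree in a connected order, and count the distinct restrictions of the columns of $I$ to the rows seen so far. The first bag of a tree multiplies the count by $\kappa_\beta$. Any other bag is entered from a binary class. Splitting by the value of that class, (D3) shows that a count $a_0+a_1$ becomes $a_0b_0+a_1b_1$, where $b_0+b_1=\kappa_\beta$ and all four numbers are positive. In both cases the count grows by at least $\kappa_\beta-2$. It never exceeds $n$, which proves~\eqref{eq:cells}.

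\smallskip
\emph{Finding the fibres.}
Root the trees, and order the rows so that every rooted subtree occupies an interval. By naming $O(m)$ lists of pairs, name the restrictions of $G$ to all prefixes, suffixes and rooted subtrees. Each set $\ol{Y_e}$ is the union of a prefix, a suffix and at most one rooted subtree. So we obtain the $\ol{Y_e}$-fibres of $G$ for all arcs $e$ in $O(m|G|)$ time.

\smallskip
\emph{Selecting the relevant cells.}
For each bag $\beta$ we select \emph{candidate} arcs into $\beta$ and a list $W_\beta$ of at most $2|G|$ cells. If $\kappa_\beta\leq|G|$, select all arcs and all cells.

Suppose that $\kappa_\beta>|G|$ and that $e=\zeta\beta$ passes at $z$. If $z$ takes the value $b$ on $G$, then every cell where $\zeta$ equals $b$ agrees on $R_e\cup\{z\}$ with a column of $G$. So $z$ has a constant value $b$ on $G$, and there are at most $|G|$ such cells.

For a binary row $z'$ with constant value $b'$ on $G$, let $w(z')=|\{c\in I:c_{z'}=b'\}|$. If $z'\in R_e$, then passing implies
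\[
\{c\in I:c_z=b\}\subseteq\{c\in I:c_{z'}=b'\}.
\]
Equality would force $b=b'$, because $\mathbf 0\in I$, and then $z'\in\zeta$. Hence $w(z)<w(z')$. So among the classes adjacent to $\beta$, only $\zeta$ contains a row minimizing $w$.

Accordingly, if $\kappa_\beta>|G|$ and exactly one adjacent class contains a minimizer, its arc is the only candidate; otherwise there is none. Split the cells by the value of that class, and let $W_\beta$ consist of those of the two parts that have at most $|G|$ cells. We precompute the minimum of $w$ in each class. By~\eqref{eq:cells}, all selections then take $O(m|G|+n)$ time.

\smallskip
\emph{Testing the arcs.}
Let $\beta$ have degree $d$. Write the columns of $G$ and the representatives of $W_\beta$ as strings of length $d$, with one symbol per adjacent class. Lemma~\ref{lem:name} names them with each position omitted in $O(d|G|)$ time.

For a candidate $e$, tabulate by name those laws $\pi_{e,b}$ whose cells are in $W_\beta$. Compare them with the law of $C_{R_e}$ on each $\ol{Y_e}$-fibre of $G$. Both laws have total mass one, so it is enough to compare them on the names occurring in the fibre. In $O(|G|)$ time we thus either find a fibre with no match, so that $e$ does not pass, or obtain the vector $\chi_e\in\{0,1\}^G$ of matching values $b$. This vector is unique by~\eqref{eq:diff}.

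The arc $e=\zeta\beta$ passes at $z\in\zeta$ exactly when $z|_G=\chi_e$. We decide this for all arcs and rows at once, and find the classes of $I^+$, by naming the strings $(\zeta,\chi_e)$ and $(\zeta,z|_G)$. By Lemma~\ref{lem:arcs}(ii), an arc survives if and only if it and all arcs below it pass. One upward and one downward sweep of the forest count the failing arcs below every arc. The total time is $O(m|G|)$.

\smallskip
\emph{Updating.}
We can now perform (U1)--(U3). By Lemma~\ref{lem:blocks}(ii), the $z^*$-blocks are obtained from the blocks of $I$ and the blocks of $G$. The latter are found as in Section~\ref{sec:one} in $O(m|G|)$ time.

A kept bag $\beta$ either has a surviving arc into it, or lies in a surviving tree, in which case $\kappa_\beta\leq|G|$. Either way, each column of $G$ agrees with a cell of $W_\beta$ on the classes now adjacent to $\beta$. One more naming assigns it to that cell, in $O(m|G|)$ time over all kept bags.

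A new bag is adjacent to a class of new rows, so each of its cells lies in $G$ or in $I$. We name those in $G$ directly, in $O(m|G|)$ time over all new bags. Those in $I$ form the common refinement of the cells of the deleted bags, taken over the non-surviving trees whose core classes it joins. If such a tree lost no bag, its core classes come from a single old class, and we use the fibres of that class instead. This costs $O(n)$ per new bag, deleted bag and non-surviving tree. Each step creates one tree, and each new bag can be charged to its own new row or non-surviving tree. So only $O(m)$ trees and bags are ever created, and these costs sum to $O(mn)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
For real entries, first sort each row that is not $0/1$ and relabel its values as $2,3,\dots$. This takes $O(mn\log n)$ time.

Try all sets $Z'$ of $k-2$ non-zero $0/1$ rows with disjoint supports. There are at most $m^{k-2}$ of them, and we spend $O(mn)$ time on each. Let $J$ be the set of columns vanishing on $Z'$. Then $Z=Z'\cup\{z\}$ is a special set of $k-1$ rows exactly when $z$ is a $0/1$ row whose support is a non-empty proper subset of $J$. Declare these rows binary.

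Compute the blocks of each of the $k-2$ supports as in Section~\ref{sec:one}. Let $\Pi$ be the finest common coarsening of the resulting partitions of $\ol{Z'}$; for $k=2$ it consists of singletons. Every binary row is a singleton of $\Pi$. Form a matrix $S'$ on the columns $J$ by replacing each non-singleton part of $\Pi$ with one row of names, and dropping $Z'$. By Lemma~\ref{lem:blocks}(ii), the $Z$-blocks of $S$ correspond to the $z$-blocks of $S'$. After normalizing $S'$, Proposition~\ref{prop:diagram} gives their number for every $z$.

To obtain $u$ in Lemma~\ref{lem:crit}, subtract the number of rows outside $Z$ that are constant on all $Z$-fibres. These rows are constant on each of the $k-2$ supports, and on $J$ they are constant or induce the same partition as $z$. To count them for all $z$ at once, relabel the values of each row on $J$ in order of first appearance, and name the rows. The number $\rho$ is found by Euclid's algorithm and trial division in $O(n)$ time per $z$. If some $Z$ meets the criterion, Lemma~\ref{lem:blocks}(iii), applied to each $Z$-fibre, yields the factors in $O(mn)$ time.
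\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) Let $n=2q$. Take $m-1$ copies of the row with $q$ zeros followed by $q$ ones, and a last row $(1,\dots,q,y_1,\dots,y_q)$. The copies lie in one block, so this is a $1$-product if and only if $y$ is a permutation of $(1,\dots,q)$. By Ben-Or's theorem~\cite{BO}, deciding membership in a subset of $\R^q$ with $q!$ connected components requires depth $\Omega(\log q!-q)=\Omega(n\log n)$.

Now take $y_j=j$ and change any one entry to $n$. The changed row takes this value in only one column, so it is not independent of any non-constant row. The matrix thus becomes irreducible, and so every entry must be read.

(ii) Under the hypothesis, no algorithm decides in $m^{2-\varepsilon}d^{O(1)}$ time whether two of $m$ given non-empty subsets of $[d]$ are disjoint~\cite{W}. Add $k-3$ singleton sets on new points, and one further point in no set. Let $A$ be the incidence matrix, with sets as rows, and let $S=A\otimes(2\ \,3)\otimes(2\ \,3)$. Then $S$ has a special set $Z$ of $k-1$ rows if and only if two of the given sets are disjoint. In that case its last two rows are non-constant $Z$-blocks, so $S$ is a $k$-product by Lemma~\ref{lem:crit}.
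\end{proof}

\section{Application to products of polytopes}\label{sec:poly}

\begin{cor}\label{cor:poly}
Given a non-redundant slack matrix of a polytope $P$ of positive dimension, one can compute, in the time of Theorem~\ref{thm:one}, slack matrices of polytopes $P_1,\dots,P_t$ such that $P$ is affinely equivalent to $P_1\times\dots\times P_t$ and no $P_i$ is affinely equivalent to a product of two polytopes of positive dimension.
\end{cor}

\begin{proof}
It is shown in~\cite[Section~2.1]{A1} that if $S_1\otimes S_2$ is a slack matrix of $P$, then $S_1,S_2$ are slack matrices of polytopes whose product is affinely equivalent to $P$. The vertices of a product are the pairs of vertices, and its facets are the products of a facet of one factor with the other factor. So the factors of a non-redundant slack matrix are non-redundant, and every non-redundant slack matrix of a proper product is a $1$-product. Now apply Theorem~\ref{thm:one}.
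\end{proof}

For Theorem~\ref{thm:np} we use a prism with a slanted top. Its base is specified by a two-dimensional Gale diagram.

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Both problems are in NP, as the factors and permutations form a certificate. We reduce from \textsc{Numerical Matching with Target Sums}, which is NP-complete~\cite[SP17]{GJ}. An instance consists of disjoint sets $V_1,V_2,V_3$ of size $q\geq1$ with positive integer weights $w$. A \emph{triple} is a set $\{a,b,c\}$ with $a\in V_1$, $b\in V_2$, $c\in V_3$, and it is \emph{good} if $w_a+w_b=w_c$. The question is whether the elements can be partitioned into good triples. We may assume that $w(V_1)+w(V_2)=w(V_3)$ and that all weights are multiples of $10$.

Call these elements \emph{red}. Add three \emph{blue} elements to each set, with weights $2,2,2$ in $V_1$ and in $V_2$, and $3,3,6$ in $V_3$. Reducing modulo $10$ shows that good triples contain no blue element. Let $V=V_1\cup V_2\cup V_3$ and
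\[
L=\Big\{s\in\R^V:\ \sum_{v\in V_1}s_v=\sum_{v\in V_2}s_v,\quad\sum_{v\in V_1\cup V_2}w_vs_v=\sum_{v\in V_3}w_vs_v\Big\}.
\]
The space $L$ contains the indicator vectors of both colours. The support of any non-zero vector in $L\cap\R^V_+$ meets all three sets $V_i$. So the extreme rays of this cone, which are given by its vectors of minimal support, are spanned by
\[
r_\tau=e_a+e_b+\frac{w_a+w_b}{w_c}\,e_c\qquad(\tau=\{a,b,c\}\text{ a triple}).
\]

Choose a basis $\mathbf 1,f_1,\dots,f_d$ of $L$. Put $x_v=(f_1(v),\dots,f_d(v))$ and $Q=\operatorname{conv}\{x_v:v\in V\}$. Evaluation at the points $x_v$ identifies the affine functions on $\R^d$ with $L$. Hence $Q$ is full-dimensional and the $r_\tau$ are the slack vectors of its facets. For $v'\neq v$, some triple contains $v'$ but not $v$, so some facet contains $x_v$ but not $x_{v'}$. Thus the $x_v$ are distinct vertices.

Let $h$ be the affine function equal to $1$ at the blue vertices and $2$ at the red ones, and let
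\[
P=\{(x,t):x\in Q,\ 0\leq t\leq h(x)\}.
\]
This is combinatorially a prism over $Q$. It has a non-redundant slack matrix $S$ with columns $(v,\epsilon)\in V\times\{0,1\}$ and rows
\[
r_\tau(v)\ \text{ for all triples }\tau,\qquad y=\epsilon\,h(x_v),\qquad y'=(1-\epsilon)\,h(x_v).
\]
This matrix can be written down in polynomial time. Its $0/1$ rows are the $r_\tau$ with $\tau$ good. Every other row takes three values, so it cannot be made $0/1$ by scaling.

A special set $Z$, possibly empty, is thus a family of disjoint good triples. Its fibres are the sets $\tau\times\{0,1\}$ for $\tau\in Z$, and $U\times\{0,1\}$, where $U$ is the set of uncovered elements. Note that $U$ contains all blue elements.

We claim that all rows $r_\tau$ with $\tau\notin Z$ lie in one $Z$-block. If two disjoint triples meet the same fibre, their rows are dependent on it, since each is sometimes positive and they are never positive together. Any two triples meeting $U$ are both disjoint from some blue triple, so their rows lie in the same $Z$-block. A triple $\tau\notin Z$ that misses $U$ meets some $\tau'\in Z$. Complete an element of $\tau'\setminus\tau$ to a triple with two blue elements. The result is disjoint from $\tau$ and meets both $\tau'$ and $U$. This proves the claim.

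The rows $y,y'$ are also dependent on every fibre. So there are at most two $Z$-blocks, and there are two exactly when $(y,y')$ is independent of the other rows on each fibre. The other rows determine $v$ and do not depend on $\epsilon$, so this happens exactly when $h(x_v)$ is constant on each fibre. That in turn means that $U$ contains no red element, so that $Z$ solves the instance. In this case both $Z$-blocks are non-constant.

By Lemmas~\ref{lem:blocks}(iii) and~\ref{lem:crit}, $S$ is a $(q+1)$-product if the instance has a solution, and otherwise it is not a $k$-product for any $k$.
\end{proof}

\end{document}
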